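# Formality and deformations of gerbes on Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressler, Gorokhovsky, Nest and Tsygan showed that deformations of a gerbe on an étale groupoid are controlled by a twisted Hochschild complex. We remove the étale hypothesis and replace Hochschild cochains by polyvector fields. For every Hausdorff Lie groupoid, the differential deformations of a twisted convolution algebra are classified by twisted homotopy Poisson structures on a finite-dimensional Lie algebroid. For étale groupoids, Hausdorff or not, we also prove twisted formality in all degrees.

## 1. Introduction

### 1.1 Known results

The main theorems of [1] (5.25, 5.26 and 5.33) concern a gerbe on an étale groupoid. They identify its deformations, and in the Hausdorff case those of its convolution algebra, with Maurer–Cartan elements of a twisted differential graded Lie algebra (DGLA) of Hochschild cochains. The strongest related results I know are the following.

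- For gerbes on a **manifold**, possibly with two complementary integrable distributions, [2] replaces that DGLA by polyvector fields with a ternary bracket. This extends Kontsevich's theorem [4]; see also [18].
- **Without a gerbe**, formality holds for sheaves of Lie algebroids [7] and for graded and dg manifolds [5, 8]. Pridham [9] quantises Poisson structures on derived Artin stacks, including smooth ones. His quantisations are curved $A_\infty$ deformations of functions on stacky charts.
- For **non-étale convolution algebras**, Tang [10] constructs star products on pseudo-étale groupoids. Kosmeijer and Posthuma [12] map the deformation complex of a Lie groupoid to the Hochschild complex. There are related formality theorems for dynamical twists [11] and enveloping algebras of Lie algebras [20].

To my knowledge, neither a classification for general Lie groupoids, even untwisted, nor formality for gerbes on general étale groupoids has been proved before.

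### 1.2 The deformation problem

Functions are complex valued. Except in Theorem B and §8, manifolds are Hausdorff, second countable and of pure dimension.

Let $G\rightrightarrows M$ be a Lie groupoid, with $gh$ defined when $s(g)=t(h)$. Let $G^{(q)}$ be the manifold of composable $q$-tuples, with $G^{(0)}=M$. A *twist* is a line bundle $L\to G$ with associative isomorphisms $L_g\otimes L_h\cong L_{gh}$. Every $\mathcal O^\times$-gerbe on $G$ is given by a twist after pulling $G$ back to a cover of $M$ by balls.

Put $\mathcal L=L\otimes|\ker ds|$, where $|\cdot|$ denotes densities. The convolution algebra is
$$\mathcal A=\Gamma_c(G,\mathcal L),\qquad (ab)(k)=\int_{s(g)=s(k)}a(kg^{-1})\,b(g).$$

A *layer* along a closed submanifold $Z\subset Y$ is a distributional section of a vector bundle which is locally a finite sum $\sum c_\alpha(z)\partial^\alpha\delta(n)$. Here $(z,n)$ are coordinates with $Z=\{n=0\}$, and the $c_\alpha$ are smooth. Layers form a fine sheaf on $Z$.

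Let $C^q$ consist of the maps $\mathcal A^{\otimes q}\to\mathcal A$ whose Schwartz kernel is a layer along the graph of multiplication, $\Gamma_q\cong G^{(q)}$, in $G^q\times G$. Such a map applies a polydifferential operator and then integrates over $g_1\cdots g_q=k$. Let $C^0$ be the space of $\mathcal L$-valued layers along $M\subset G$. It contains the unit $1$ of convolution.

By Lemma 1 below, $\mathfrak c=C^\bullet[1]$ is a DGLA under the Hochschild differential and the Gerstenhaber bracket. For a local Artin $\mathbb C$-algebra $(R,\mathfrak m)$, let $\operatorname{Def}(G,L)(R)$ be the Deligne 2-groupoid of $\mathfrak c\otimes\mathfrak m$:

- its objects are associative products on $\mathcal A\otimes R$ differing from convolution by an element of $C^2\otimes\mathfrak m$;
- its 1-morphisms are algebra isomorphisms in $\mathrm{id}+C^1\otimes\mathfrak m$;
- its 2-morphisms are intertwining multipliers in $1+C^0\otimes\mathfrak m$.

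For étale $G$, this is the deformation 2-groupoid of the convolution algebra in [1], by Lemmas 5.28–5.30 there.

### 1.3 Twisted polyvector fields

An *atlas* is a principal right $G$-bundle $\tau:P\to B$ whose moment map $\mu:P\to M$ is a surjective submersion. We require $\dim B\ge\dim M$, which can be arranged by multiplying by a Euclidean space. The atlas is *$N$-acyclic* if the fibres of $\mu$ have zero reduced complex homology in degrees $\le N$.

The quotient $A=(\ker d\mu)/G$ is a Lie algebroid on $B$, with anchor $\rho$. Let $\mathcal O_A$ be the sheaf of sections of $\wedge A^*$, with differential $Q$. Its sections are the invariant forms along the fibres of $\mu$. Let
$$\mathcal T=\operatorname{Sym}_{\mathcal O_A}(\operatorname{Der}\mathcal O_A[-1])$$
be the sheaf of polyvector fields, with the Schouten bracket. We call the symmetric degree the *weight*. Direct sums of sheaves are sheafified, so sections have locally bounded weight.

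The twist gives two forms, as follows. Take a good cover $\{U_i\}$ of $B$ over which $P$ has sections. Then $P|_{U_i}\cong U_i\times_MG$. Pulling back $L$ gives a line bundle $E_i$ with an associative action $(E_i)_z\otimes L_g\to(E_i)_{zg}$.

Choose equivariant isomorphisms $\psi_{ij}:E_j\to E_i$, and write $\psi_{ij}\psi_{jk}=c_{ijk}\psi_{ik}$. By partitions of unity there are 1-forms $\alpha_{ij}$, 2-forms $b_i$, and invariant connections $\nabla_i$ on $E_i$ along the fibres of $\mu$, such that
$$\alpha_{ij}+\alpha_{jk}-\alpha_{ik}=d\log c_{ijk},\quad d\alpha_{ij}=b_i-b_j,\quad \nabla_i-\psi_{ij}\nabla_j\psi_{ij}^{-1}=\rho^*\alpha_{ij}.\tag{1}$$
The forms $H=db_i\in\Omega^3(B)$ and $\beta=\nabla_i^2-\rho^*b_i\in\Gamma(\wedge^2A^*)$ are globally defined. They satisfy
$$dH=0,\qquad Q\beta+\rho^*H=0.$$

For $\Pi\in\mathcal T$ of total degree 2, let $\phi_\Pi:\Omega_B\to\mathcal T$ be the algebra map with $f\mapsto f$ and $df\mapsto[\Pi,f]$. Define $\mathfrak s(A,H,\beta)$ to be the $L_\infty$-algebra $\Gamma(B,\mathcal T)[1]$ whose brackets are the Taylor coefficients in $\gamma$ of
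$$\tfrac12[\Pi,\Pi]+\phi_\Pi(H),\qquad \Pi=Q+\beta+\gamma.\tag{2}$$
The $L_\infty$ identities are checked in §4. Only unary, binary and ternary brackets occur. The Maurer–Cartan equation is the vanishing of (2).

Multiplying weight $w$ by $\lambda^{1-w}$ gives an isomorphism
$$\mathfrak s(A,H,\beta)\cong\mathfrak s(A,\lambda H,\lambda\beta),\qquad\lambda\in\mathbb C^\times.\tag{3}$$

### 1.4 New results

Write $\Sigma(\mathfrak g)$ for the simplicial set of Maurer–Cartan elements of a nilpotent $L_\infty$-algebra [17].

**Theorem A.** *Let $G$ be a Lie groupoid and $L$ a twist.*

1. *An $N$-acyclic atlas exists for every $N\ge0$.*
2. *For every such atlas there is an $L_\infty$-morphism $\mathfrak c\to\mathfrak s(A,H,\beta)$ which is bijective on $H^i$ for $i<N$ and injective on $H^N$. It is a quasi-isomorphism if the fibres of $\mu$ are acyclic.*
3. *If $N\ge2$, the nerve of $\operatorname{Def}(G,L)(R)$ is weakly equivalent to $\Sigma(\mathfrak s(A,H,\beta)\otimes\mathfrak m)$, naturally in $R$.*

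For the Čech groupoid of a manifold $B$ we have $A=0$, and Theorem A recovers the smooth case of [2].

**Theorem B.** *Let $G$ be an étale groupoid, not necessarily Hausdorff, with a gerbe. The controlling DGLA of [1, Theorem 5.25] is $L_\infty$-quasi-isomorphic to the DGLA obtained from it by replacing Hochschild cochains with polyvector fields.*

Both DGLAs in Theorem B are described in §8.

**Corollary C.**

1. *Up to equivalence, $\operatorname{Def}(G,L)$ is Morita invariant. It is also unchanged when $L$ is replaced by $L^{\otimes n}$ with $n\neq0$.*
2. *Let $L$ be trivial and the atlas 2-acyclic. Let $\pi=\sum_{w\ge2}\pi_w$ be a formal sum, with $\pi_w$ of degree 2 and weight $w$, such that $[Q,\pi]+\frac12[\pi,\pi]=0$. Then $\mathcal A[[\hbar]]$ has an associative star product whose first-order class corresponds to $[\pi_2]$.*
3. *Let a compact Lie group $K$ act on $M$. Let $v_a$ be the fundamental fields of a basis of $\mathfrak k$, and $\eta_a$ the corresponding coordinates on $\mathfrak k^*$. Differential deformations of $C_c^\infty(M\rtimes K)$ are controlled by the $K$-invariant polyvector fields on $M$ that are locally polynomial in $\eta$, with the Schouten bracket and the differential $\partial=\sum v_a\wedge\partial/\partial\eta_a$. The Maurer–Cartan equation is the classical dynamical Yang–Baxter equation $\partial\pi+\frac12[\pi,\pi]=0$.*

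As in [1], we consider only local cochains. We do not treat groupoids that are neither Hausdorff nor étale.

To prove A(2) we construct a diagram
$$\mathfrak c\xleftarrow{\ \sim\ }\mathfrak e\longrightarrow\mathfrak d\xleftarrow{\ \sim\ }\mathfrak p\xleftarrow{\ \sim\ }\mathfrak s.\tag{4}$$
The main step is the construction of $\mathfrak e$. It combines Keller's triangular algebra argument [13], used for Lie algebras in [14], with a van Est argument as in [15]. The last two arrows adapt methods of [2, 6, 18].

## 2. Three lemmas

We use that a quasi-isomorphism of complexes of fine sheaves on a manifold induces one on global sections. This holds for unbounded complexes because the cohomological dimension is finite.

**Lemma 1.** *Let $k_1,k_2$ be layers along $Z_1\subset Y_1\times Y$ and $Z_2\subset Y\times Y_2$. Suppose $Z_2\to Y$ is a submersion and $Z_1\times_YZ_2\to Y_1\times Y_2$ is a closed embedding. Then $\int_Yk_1k_2$ is defined and is a layer along $Z_1\times_YZ_2$.*

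*Proof.* The submanifolds $Z_1\times Y_2$ and $Y_1\times Z_2$ are transverse. Their normal coordinates therefore form part of one coordinate system, in which $k_1k_2$ is a layer along the intersection. The projection to $Y_1\times Y_2$ embeds this intersection, so the integration variables can be taken among its normal coordinates. Integrating them out leaves a layer. ∎

Each projection $G^{(q)}\to G$ is a submersion. Hence $C^\bullet$ is closed under all insertions, including those of elements of $C^0$. The operad identities follow from Fubini's theorem.

**Lemma 2** (cf. [16]). *Let $f:Y\to Z$ be a surjective submersion whose fibres have zero reduced complex homology in degrees $\le N$. For every sheaf $\mathcal F$ of vector spaces, $H^j(Z,\mathcal F)\to H^j(Y,f^{-1}\mathcal F)$ is bijective for $j\le N$.*

*Proof.* Verdier duality gives $Rf_*f^{-1}\mathcal F=R\mathcal Hom(Rf_!f^!\mathbb C,\mathcal F)$. The stalks of $\mathcal H^{-i}(Rf_!f^!\mathbb C)$ are the groups $H_i$ of the fibres. So the homotopy fibre of $Rf_!f^!\mathbb C\to\mathbb C$ lies in degrees $\le-N-1$. The cone of $\mathcal F\to Rf_*f^{-1}\mathcal F$ therefore lies in degrees $\ge N+1$. ∎

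**Lemma 3.** *Let $V=\bigoplus_{p\ge0}V^p$ have differential $\delta+\delta'$, where $\delta$ raises $p$ by one and $\delta'$ does not raise $p$. If $\delta$ is exact for $p>0$, then $\ker(\delta|_{V^0})\to V$ is a quasi-isomorphism.*

*Proof.* The kernel is a subcomplex. Consider a cocycle in the quotient. Its top component is $\delta$-closed. If that component has $p>0$, subtracting a coboundary lowers $p$. At $p=0$ the map $\delta$ is injective on the quotient, so the cocycle vanishes. ∎

## 3. Acyclic atlases: proof of A(1)

We thicken Milnor's join construction to a manifold. The bundle $t:G\to M$, with $\mu=s$, is an atlas. Its $\mu$-fibres are nonempty, so it is $(-1)$-acyclic. Given an $N$-acyclic atlas $P\to B$ with $N\ge-1$, we construct an $(N+1)$-acyclic one.

Put $(B_1,P_1)=(B,P)$ and $(B_2,P_2)=(M,G)$. The manifold $Z=P$ has submersions $f_1=\tau$ and $f_2=\mu$ to $B_1$ and $B_2$, and
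$$f_1^*P_1=P\times_BP\cong P\times_MG=f_2^*P_2.\tag{5}$$

Choose an embedding $e:Z\to\mathbb R^n$ and vector bundles $\xi_i$ on $B_i$ with $\xi_i\oplus TB_i$ trivial. Let $Y_i$ be the total space of $\mathbb R^n\oplus\xi_i$. The normal bundles of the embeddings $(f_i,e,0):Z\to Y_i$ are both stably inverse to $TZ$. After adding trivial summands to the $\xi_i$, they are isomorphic to one bundle $\nu$.

Since $f_i$ is a submersion, its normal bundle can be represented by vertical vectors of $Y_i\to B_i$. Fibrewise addition, followed by a radial rescaling of $\nu$, then gives tubular neighbourhoods $\nu\hookrightarrow Y_i$ covering $f_i$.

Glue
$$B'=\big(Y_1\times(0,2)\big)\cup\big(\nu\times(1,4)\big)\cup\big(Y_2\times(3,5)\big)$$
along $\nu\times(1,2)$ and $\nu\times(3,4)$. The last coordinate is continuous on $B'$, and two points with the same last coordinate lie in a common piece. So $B'$ is Hausdorff. By (5), the pulled-back principal bundles glue to an atlas over $B'$.

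Fix $m\in M$, and let $F_i$ be the moment fibre of $P_i$ over $m$. The moment fibre of (5) is $F_1\times F_2$. The new fibre is thus covered by three open sets homotopy equivalent to $F_1$, $F_1\times F_2$ and $F_2$, glued by the two projections. By Mayer–Vietoris it has the homology of the join:
$$\widetilde H_{k+1}=\bigoplus_{i+j=k}\widetilde H_i(F_1)\otimes\widetilde H_j(F_2).$$
This vanishes for $k\le N$. ∎

## 4. Removing the ternary bracket

Fix an $N$-acyclic atlas and data (1). Choose a metric on $B$ and a tubular neighbourhood of the diagonal,
$$W=\{(\exp_bv,b):|v|<\epsilon(b)\}\subset B\times B.$$
The projection $p_2:W\to B$ is a disc bundle. Geodesics give a homotopy between $p_1$ and $p_2$, and hence an operator $I$ on forms with $dI+Id=p_2^*-p_1^*$.

Let $W_i$ be the open set of points whose geodesic lies in $U_i$. Take $\epsilon$ so small that the $W_i$ cover $W$. We write $u$ and $x$ for coordinates on the first and second factors, and $\xi$ for a frame of $A^*$.

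Let $\mathcal R$ be the sheaf of sections of $\wedge(p_1^*T^*B\oplus p_2^*A^*)$. Its differential is $d_{\mathcal R}=d_1+Q$, where $d_1$ differentiates in $u$. It contains $\Omega_1:=p_1^{-1}\Omega_B$. Forms on $W$ map to $\mathcal R$ through the anchor, and we suppress this map. Put
$$\kappa=IH,\qquad\omega=p_2^*\beta+\kappa\in\mathcal R^2,\qquad\omega_i=\omega+p_1^*b_i.$$
Then $d_{\mathcal R}\omega=-p_1^*H$ and $d_{\mathcal R}\omega_i=0$.

Let $\mathcal T_W$ be the sheaf of $\Omega_1$-linear polyvector fields of $\mathcal R$. Let $\mathcal D_W$ be the sheaf of $\Omega_1$-multilinear polydifferential operators on $\mathcal R$, of all arities $p\ge0$, that vanish when any argument is $1$. Let $\delta$ be its Hochschild differential. In both sheaves $\Omega_1$ is central for the bracket. We therefore have DGLAs
$$\mathfrak p=\big(\Gamma(W,\mathcal T_W)[1],\ d_1+[Q+\omega,\cdot]\big),\qquad
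\mathfrak d=\big(\Gamma(W,\mathcal D_W)[1],\ \delta+d_1+[Q+\omega,\cdot]\big).$$

**Proposition 4.** *Formula (2) defines an $L_\infty$-algebra $\mathfrak s$, and there is an $L_\infty$-quasi-isomorphism $\mathfrak s\to\mathfrak p$.*

*Proof.* Let $\Pi\in\mathcal T_W$ have degree 2. We allow coefficients in an auxiliary graded commutative algebra, so that polynomial identities in $\Pi$ imply their polarisations.

Put $D_\Pi=d_1+[\Pi,\cdot]$. Define the algebra map $\phi=\phi_\Pi:\Omega_W\to\mathcal T_W$ by $f\mapsto f$ and $df\mapsto D_\Pi f$. Writing $\iota_i$ for contraction with $\partial/\partial x^i$, its derivative in $\Pi$ is
$$\phi'(\theta)\gamma=\sum_i[\gamma,x^i]\,\phi(\iota_i\theta).$$
For a closed 3-form $\theta$ on $W$, put
$$F_\theta(\Pi)=d_1\Pi+\tfrac12[\Pi,\Pi]+\phi(\theta).$$

We need two identities. First, $D_\Pi^2=[F_0,\cdot]$ gives, for every form $\theta$,
$$D_\Pi\phi(\theta)=\phi(d\theta)+\phi'(\theta)F_0.\tag{6}$$
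Indeed, both sides are derivations in $\theta$ and agree on functions, on $du^i$ and on $dx^i$.

Second, $\Pi^{ij}=[x^i,[x^j,\Pi]]$ is antisymmetric, and the Leibniz rule gives
$$\phi'(\theta')\phi(\theta)=(-1)^{|\theta|}\sum_{i,j}\Pi^{ij}\phi(\iota_j\theta\wedge\iota_i\theta').$$
Hence, for a 3-form $\theta$ and the 2-form $\kappa$,
$$\phi'(\theta)\phi(\theta)=0,\qquad\phi'(\theta)\phi(\kappa)=\phi'(\kappa)\phi(\theta).\tag{7}$$

Let $\theta$ be a closed 3-form and $\varepsilon$ a parameter of degree $-1$. The derivative of $F_\theta$ along $\varepsilon F_\theta$ is $\varepsilon(-D_\Pi F_\theta+\phi'(\theta)F_\theta)$, which vanishes by (6) and (7). This says that the Taylor coefficients of $F_\theta$ at any zero satisfy the $L_\infty$ identities.

Let $\mathfrak s_W$ be the algebra obtained from $\theta=p_2^*H$ at the zero $Q+p_2^*\beta$. The injection $p_2^*$ identifies (2) with a subalgebra $\mathfrak s\subset\mathfrak s_W$. Under $d_1$, the sheaf $\mathcal T_W$ is the fibrewise de Rham resolution of $p_2^{-1}\mathcal T$. The sheaf $\mathcal T$ lies in finitely many degrees, and $p_2$ has contractible fibres. By Lemma 2, $\mathfrak s\to\mathfrak s_W$ is a quasi-isomorphism.

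Now put $\theta_r=p_2^*H-r\,d\kappa$, so that $\theta_1=p_1^*H$. Consider the flow $d\Pi/dr=\phi_\Pi(\kappa)$. It has the trajectory $Q+p_2^*\beta+r\kappa$.

A displacement $\gamma$ from this trajectory satisfies $d\gamma/dr=Y_1(\gamma)+Y_2(\gamma,\gamma)$, where $Y_j$ lowers total weight by $j$. Each Taylor coefficient of the flow is therefore a locally finite sum. Along the flow, (6) and (7) give
$$\frac d{dr}F_{\theta_r}(\Pi)=D_\Pi\phi(\kappa)+\phi'(\theta_r)\phi(\kappa)-\phi(d\kappa)=\phi'(\kappa)F_{\theta_r}(\Pi).$$
This is the linearised flow equation. So the time-one map is an $L_\infty$-isomorphism from $\mathfrak s_W$ to the Taylor expansion of $F_{p_1^*H}$ at $Q+\omega$. That expansion is $\mathfrak p$, because $\phi_\Pi(p_1^*H)$ does not depend on $\Pi$. ∎

## 5. Twisted formality

We use Kontsevich's theorem [4] in its graded form [5, Appendix]. For $\mathbb C[[y]]\otimes\wedge[\xi]$, it gives an $L_\infty$-quasi-isomorphism $U$ from polyvector fields to polydifferential operators, with these properties.

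- **(K1)** $U_1$ is the Hochschild–Kostant–Rosenberg (HKR) map. Each $U_n$ is given by constant-coefficient differential operators and is equivariant under linear changes of $y$ and of $\xi$. It preserves the internal degree, in which $|\xi|=1$ and $|\partial_\xi|=-1$. It sends weights $w_1,\dots,w_n$ to arity $\sum w_i+2-2n$.
- **(K2)** For $n\ge2$, $U_n$ vanishes if all arguments are vector fields, or if one argument is a linear vector field.
- **(K3)** For $n\ge2$, $U_n$ vanishes if one argument is a constant function. All values of $U$ are normalised cochains.

Property (K3) follows from the graph formula. A graph violating it has an isolated vertex. Its weight form is then pulled back from a configuration space of smaller dimension, so its weight is zero.

**Proposition 5.** *There is an $L_\infty$-quasi-isomorphism $\mathfrak p\to\mathfrak d$.*

*Proof.* Let $J$ be the bundle of infinite jets of $\mathcal O_A$, pulled back by $p_2$. Let $\widehat{\mathcal T}$ and $\widehat{\mathcal D}$ be the sheaves of forms on $W$ with values in fibrewise polyvector fields and normalised polydifferential operators on $J$. Weight, arity and order are locally bounded.

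Taylor expansion in $x$ gives Lie algebra maps $j:\mathcal T_W\to\widehat{\mathcal T}$ and $j:\mathcal D_W\to\widehat{\mathcal D}$. In coordinates, the canonical flat connection is $\nabla^{\rm can}=d-\sum dx^i\partial_{y^i}$, and $\nabla^{\rm can}j=jd_1$. Give $\widehat{\mathcal T}$ the differential $\nabla^{\rm can}+[j(Q+\omega),\cdot]$. Give $\widehat{\mathcal D}$ the same differential plus $\delta$.

Connections on $TB$ and $A$ identify $J$ with the pullback of $\widehat{\operatorname{Sym}}\,T^*B\otimes\wedge A^*$. In local frames, $\nabla^{\rm can}=d+[\Theta,\cdot]$, where $\Theta$ is a vector-field-valued 1-form. Then
$$\gamma=\Theta+j(Q+\omega_i)\quad\text{satisfies}\quad d\gamma+\tfrac12[\gamma,\gamma]=0.$$
Extend $U$ linearly over forms, and set
$$U^\gamma_n=\sum_{k\ge0}\frac1{k!}U_{n+k}(\gamma,\dots,\gamma,-).\tag{8}$$
This sum is locally finite on given arguments. Each $\gamma$ raises form degree plus internal degree, and that quantity is bounded above.

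The element $\gamma$ has weight at most 1. By the arity formula, $U_k(\gamma,\dots,\gamma)=0$ for $k\ge3$. For $k=2$ only pairs of vector fields could contribute, and they vanish by (K2). Thus $\sum_kU_k(\gamma,\dots,\gamma)/k!=\gamma$, and (8) is an $L_\infty$-morphism for the stated differentials.

A change of frames acts linearly and adds a linear vector field to $\gamma$. A change of $i$ adds a scalar form. By (K1)–(K3), the morphisms (8) glue, and we obtain
$$\mathcal T_W\xrightarrow{\ j\ }\widehat{\mathcal T}\xrightarrow{\ U^\gamma\ }\widehat{\mathcal D}\xleftarrow{\ j\ }\mathcal D_W.$$

Filter decreasingly by $du$-degree plus internal degree. This degree is bounded above, and the filtration is exhaustive on stalks. So we may check quasi-isomorphisms on the associated graded sheaves, where $d_1$, $Q$ and $\omega$ disappear.

There the maps $j$ are quasi-isomorphisms by the formal Poincaré lemma. The map $U_1^\gamma$ is HKR plus terms raising the bounded $dx$-degree, so it too is a quasi-isomorphism. Take global sections and invert the last arrow up to homotopy. ∎

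## 6. Comparison with the convolution algebra

### 6.1 Local bimodules

Let $\widetilde P=p_2^*P$, with projection $\tau$ to $W$ and moment map $\mu$. Its moment fibres are disc bundles over those of $P$, so it is still $N$-acyclic.

Pull back $E_i$, $\psi_{ij}$ and $\nabla_i$. Over $W_i\cap W_j$ and $W_i$ respectively, put
$$\widetilde\psi_{ij}=e^{-I\alpha_{ij}}\psi_{ij},\qquad\widetilde\nabla_i=\nabla_i-Ib_i.$$
From (1) and $dI+Id=p_2^*-p_1^*$ we get
$$\widetilde\psi_{ij}\widetilde\psi_{jk}=(p_1^*c_{ijk})\widetilde\psi_{ik},\qquad
\widetilde\nabla_i-\widetilde\psi_{ij}\widetilde\nabla_j\widetilde\psi_{ij}^{-1}=p_1^*\alpha_{ij},\qquad
\widetilde\nabla_i^2=\omega_i.\tag{9}$$
Every failure to glue now lies in $\Omega_1$. This is the reason for introducing $W$.

For open $V\subset W_i$, put
$$X(V)=\Gamma_c\big(\widetilde P|_V,\ E_i\otimes\wedge(\ker d\mu)^*\big).$$
It is a left $\mathcal R(V)$-module. It has a commuting right $\mathcal A$-action
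$$(fa)(z)=\int_{s(g)=\mu(z)}f(zg^{-1})\,a(g).$$
The operator $\widetilde\nabla_i$ is invariant, hence $\mathcal A$-linear. So the triangular algebra
$$\begin{pmatrix}\mathcal R(V)&X(V)\\0&\mathcal A\end{pmatrix}$$
is a curved dg algebra, with derivation $(d_{\mathcal R},\widetilde\nabla_i,0)$ and curvature $\omega_i$.

Let $\mathbf m_i$ be the sum of its product, derivation and curvature, regarded as Hochschild cochains. Then $[\mathbf m_i,\mathbf m_i]=0$. The opposite sign convention for curvature would replace $(H,\beta)$ by $(-H,-\beta)$ in §§4–5, which is harmless by (3).

### 6.2 The DGLA $\mathfrak e$

Let $\mathcal K^{p,q}(V)$ consist of the operators
$$\Phi:\mathcal R(V)^{\otimes p}\otimes X(V)\otimes\mathcal A^{\otimes q}\to X(V)$$
that are normalised in the first $p$ arguments, are $\Omega_1$-linear in each of the first $p+1$, and whose kernel is a layer along
$$Z_q=\{(\tau z,\dots,\tau z,\ z,\ g_1,\dots,g_q,\ zg_1\cdots g_q)\}\cong\widetilde P|_V\times_MG^{(q)}.$$
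These spaces form sheaves on $W_i$. Conjugation by $p_1^*c_{ijk}$ acts trivially on them. By (9) they glue to fine sheaves on $W$. Let $\mathcal K=\bigoplus_{p,q}\mathcal K^{p,q}$, graded by $p+q$ plus the degree of the operator.

The projection of $Z_q$ to each input factor is a submersion. By Lemma 1,
$$\mathfrak e=\mathfrak d\oplus\Gamma(W,\mathcal K)\oplus\mathfrak c$$
is closed under the Gerstenhaber bracket of the triangular algebras.

The operator $[\mathbf m_i,\cdot]$ preserves normalisation by the unit axiom, and $\Omega_1$-linearity by the Leibniz rule. By (9), $\mathbf m_i-\mathbf m_j$ consists of multiplication by $p_1^*\alpha_{ij}$ on $X$ and the 0-cochain $p_1^*(b_i-b_j)$. The first commutes with our cochains by linearity, and the second by normalisation. Hence $\mathfrak e$ is a DGLA.

The projections $\mathfrak e\to\mathfrak c$ and $\mathfrak e\to\mathfrak d$ are surjective DGLA maps. Their kernels are, up to shift and signs, the respective cones of
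$$\ell:\Gamma(\mathcal D_W)\to\Gamma(\mathcal K),\qquad(\ell D)(r_1,\dots,r_p,f)=D(r_1,\dots,r_p)f,$$
$$\varrho:C^\bullet\to\Gamma(\mathcal K),\qquad(\varrho D)(f,a_1,\dots,a_q)=fD(a_1,\dots,a_q).$$
The differential of $\mathcal K$ is $\delta_{\mathcal R}+\delta_{\mathcal A}+\delta'$. The two Hochschild differentials $\delta_{\mathcal R}$ and $\delta_{\mathcal A}$ raise $p$ and $q$ respectively. The remainder $\delta'$ raises neither.

**A normal form.** Work over a coordinate chart $V$. Let $\mathsf S$ be the coalgebra of constant-coefficient operators in $\partial_x,\partial_\xi$, and $\overline{\mathsf S}$ its augmentation ideal. Lift the $\partial_{x^i}$ to first-order operators on $X(V)$, using lifts of vector fields to $\widetilde P$ and a connection on $E_i$. Write $\widetilde\partial^\alpha$ for ordered monomials in these lifts and the $\partial_\xi$.

Every $\Phi\in\mathcal K^{p,q}(V)$ has a unique expansion, locally finite on $Z_q$,
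$$\Phi(r_1,\dots,r_p,f,\vec a)=\sum_\alpha\pm\,\partial^{\alpha_1}r_1\cdots\partial^{\alpha_p}r_p\;\Phi_\alpha(\widetilde\partial^{\alpha_{p+1}}f,\vec a),\tag{10}$$
where $\Phi_\alpha\in\mathcal K^{0,q}(V)$ is $\mathcal R$-linear and $\alpha_1,\dots,\alpha_p\ne0$.

To see this, let $Y_0\supset Z_q$ be the submanifold on which the first $p+1$ inputs and the output have the same image in $V$. The $u$- and $x$-derivatives of these inputs frame the normal bundle of $Y_0$. By induction on the order, a layer is uniquely a sum of ordered monomials in those derivatives applied to layers on $Y_0$.

Layers on $Y_0$ are the kernels of $C^\infty(V)$-multilinear operators. The corresponding expansion in the odd variables $du,\xi$ is linear algebra. Finally, $\Omega_1$-linearity excludes derivatives in $u$ and $du$.

### 6.3 The map $\varrho$

**Proposition 6.** *The map $\varrho$ is bijective on $H^n$ for $n\le N$ and injective on $H^{N+1}$.*

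*Proof.* The monomials $\widetilde\partial^\alpha$ satisfy the binomial Leibniz rule. So in the normal form (10), $\delta_{\mathcal R}$ is the cobar differential on $\bigoplus_p\overline{\mathsf S}^{\otimes p}\otimes\mathsf S$, with coefficients $\Phi_\alpha$. This complex is exact for $p>0$: the counit on the last factor gives the standard contraction.

The contraction preserves local finiteness on $Z_q$. By Lemma 3, $\mathcal K$ is quasi-isomorphic to the subcomplex $\mathcal K_{\mathcal R}$ of $\mathcal R$-linear operators with $p=0$.

Kernels of these operators are layers on
$$Y_0=(\widetilde P\times_W\widetilde P)\times G^q\cong\{(z,k):\mu(z)=s(k)\}\times G^q,$$
where $z$ is the output point and $zk^{-1}$ the input point. The submanifold $Z_q$ is the preimage of $\Gamma_q$ under the submersion $Y_0\to G^q\times G$. Moreover, $\operatorname{Hom}((E_i)_{zk^{-1}},(E_i)_z)=L_k$.

An element of $\mathcal K_{\mathcal R}$ is therefore a smooth family $D_z$ of layers along $\Gamma_q$, with values in forms along the fibres of $\mu$. It acts by
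$$\Phi(f,\vec a)(z)=\int_{s(k)=\mu(z)}D_z(\vec a)(k)\wedge f(zk^{-1}).$$
Since $\widetilde\nabla_i$ is invariant, the bracket with it is the fibrewise exterior derivative of $D_z$ in $z$. The map $\varrho$ includes the constant families.

Let $\mathcal C^q$ be the sheaf on $G^{(q)}$ of layers defining $C^q$. By the Poincaré lemma with parameters, the $q$-th column of $\Gamma(\mathcal K_{\mathcal R})$ consists of the sections of a fine resolution of $\mu_q^{-1}\mathcal C^q$. Here
$$\mu_q:\widetilde P\times_MG^{(q)}\to G^{(q)}$$
is a submersion with the same fibres as $\mu$.

Since $\mathcal C^q$ is fine, Lemma 2 shows that this column has $H^0=C^q$ and $H^j=0$ for $1\le j\le N$. The double complex lies in the first quadrant, and the claim follows. ∎

### 6.4 The map $\ell$

**Proposition 7.** *The map $\ell$ is a quasi-isomorphism.*

*Proof.* It suffices to prove this locally on $W$.

*Step 1: the bimodule is locally free over $\mathcal A$.* The maps $\tau:P\to B$ and $\mu:P\to M$ are submersions, and $\dim B\ge\dim M$. A generic complement to $\ker d\tau$ at a point therefore maps onto $TM$. So $P$ has local sections whose composites with $\mu$ are submersions.

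We may thus take $V=F\times M_0$, with $M_0\subset M$ open and $p_1$ factoring through $F$, such that $\widetilde P|_V=F\times t^{-1}(M_0)$. Trivialise the bundles along the section and extend by right translation. Then
$$X(V)=\Gamma_c\big(F\times t^{-1}(M_0),\mathcal L\big)\otimes\wedge[du,\xi],$$
and $\mathcal A$ acts by convolution in the groupoid variable.

For $e\in C_c^\infty(F)\otimes\wedge[du,\xi]$ and $a_0$ supported in $t^{-1}(M_0)$, define
$$(h\Phi)(\vec r,e\otimes a_0,a_1,\dots,a_{q-1})=\Phi(\vec r,e\otimes1,a_0,a_1,\dots,a_{q-1}).$$
The insertion of $1\in C^0$ is defined by Lemma 1 and gives an element of $\mathcal K^{p,q-1}(V)$. Suppressing $\vec r$ and an overall sign,
$$(\delta_{\mathcal A}\Phi)(f,a_1,\dots,a_{q+1})=\Phi(fa_1,a_2,\dots)+\sum_{j=1}^q(-1)^j\Phi(f,\dots,a_ja_{j+1},\dots)+(-1)^{q+1}\Phi(f,a_1,\dots,a_q)a_{q+1}.$$
Since $1\cdot a_0=a_0$, the first term of $h\delta_{\mathcal A}\Phi$ is $\Phi$. For $q\ge1$ the remaining terms sum to $-\delta_{\mathcal A}h\Phi$. By Lemma 3, $\mathcal K$ is quasi-isomorphic to the subcomplex $\mathcal K_{\mathcal A}$ of $\mathcal A$-linear operators with $q=0$.

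*Step 2: the $\mathcal A$-linear operators.* Elements of $\mathcal K^{0,0}$ are differential operators on $X$. Let $\mathcal U$ be the subsheaf of $\mathcal A$-linear ones.

Let $T\in\mathcal U$ and $\chi\in C^\infty(M)\subset C^0$. For all $a\in\mathcal A$,
$$T(f\chi)a=T(f(\chi a))=(Tf)\chi a.$$
So $T$ commutes with $\mu^*\chi$, and hence differentiates only along the fibres of $\mu$. The identity $T(fa)=(Tf)a$ for all $a$ then says exactly that $T$ commutes with right translations.

Thus $\mathcal U$ consists of the invariant, fibrewise, $\Omega_1$-linear differential operators. By invariance their order is locally bounded over $W$. For the same reason, the expansion (10) of an element of $\mathcal K_{\mathcal A}$ is locally finite over $W$. So locally
$$\mathcal K_{\mathcal A}=\bigoplus_p\overline{\mathsf S}^{\otimes p}\otimes\mathcal U,$$
the complex of polydifferential cochains of $\mathcal R$ with values in $\mathcal U$.

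*Step 3: Cartan calculus.* Let $\iota_a$ be the contractions with a local frame of $A$, and put $D_a=[\widetilde\nabla_i,\iota_a]$. These operators lie in $\mathcal U$. Filter $\mathcal U$ by order in the graded sense, so that $\mathcal R$ has order zero and $\iota_a,D_a$ have order one.

The symbols of $\iota_a,D_a$ form a basis of the invariant fibrewise derivations annihilating $\Omega_1$. Hence
$$\operatorname{gr}_n\mathcal U=\mathcal R\otimes\operatorname{Sym}^n\mathsf V,\qquad\mathsf V=\operatorname{span}_{\mathbb C}(\iota_a,D_a),$$
as symmetric $\mathcal R$-bimodules.

The bracket with $\widetilde\nabla_i$ sends $\iota_a$ to $D_a$. It sends $D_a$ to $[\omega_i,\iota_a]$, which has order zero. So $\mathsf V$ is a contractible complex.

The induced filtration of $\mathcal K_{\mathcal A}$ is by subcomplexes and is exhaustive on stalks. Its zeroth term is $\ell(\mathcal D_W)\cong\mathcal D_W$. For $n\ge1$, its $n$-th quotient is the tensor product of complexes $\mathcal D_W\otimes\operatorname{Sym}^n\mathsf V$, which is contractible. ∎

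## 7. Proofs of Theorem A and Corollary C

**Proof of A(2).** By Proposition 7, $\mathfrak e\to\mathfrak c$ is a quasi-isomorphism. The induced map $H(\mathfrak c)\to H(\mathfrak d)$ is $\pm\ell^{-1}\varrho$. By Proposition 6 and the shift by one, it is bijective in degrees $<N$ and injective in degree $N$. If the fibres of $\mu$ are acyclic, this holds for every $N$. Propositions 4 and 5 complete (4), and $L_\infty$-quasi-isomorphisms have homotopy inverses. ∎

**Proof of A(3).** For a nilpotent DGLA in degrees $\ge-1$, the nerve of the Deligne 2-groupoid is naturally weakly equivalent to $\Sigma$ [3]. It remains to compare $\Sigma(\mathfrak c\otimes\mathfrak m)$ with $\Sigma(\mathfrak s\otimes\mathfrak m)$.

We use standard obstruction theory (see [17]). For a small extension $R'\to R$ with kernel $\mathfrak a$, the map $\Sigma(\mathfrak g\otimes\mathfrak m')\to\Sigma(\mathfrak g\otimes\mathfrak m)$ is a principal fibration over those components on which a natural obstruction in $H^2(\mathfrak g)\otimes\mathfrak a$ vanishes. Its group has $\pi_i=H^{1-i}(\mathfrak g)\otimes\mathfrak a$.

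Our morphism is bijective on $H^{\le1}$ and injective on $H^2$. Induction on the length of $R$ finishes the proof. ∎

**Proof of C(1).** Morita equivalence is generated by isomorphisms and pullbacks along surjective submersions $M'\to M$. Choose a 2-acyclic atlas with $\dim B\ge\dim M'$. Then $P\times_MM'\to B$ is a 2-acyclic atlas of the pullback groupoid, with the same $A,H,\beta$.

For $L^{\otimes n}$, the bundles $E_i^{\otimes n}$ give the pair $(nH,n\beta)$. Now apply (3). ∎

**Proof of C(2).** Take $H=0$ and $\beta=0$. The bracket lowers weight by one, so $\sum\hbar^{w-1}\pi_w$ is a Maurer–Cartan element. The equivalences in A(3) for the rings $\mathbb C[\hbar]/\hbar^n$ form a map of towers of Kan fibrations, so they pass to the limit. Our element is therefore homotopic to the image of a formal star product. Homotopic elements have the same first-order class. ∎

**Proof of C(3).** Let $E$ be a compact 2-connected manifold with a free $K$-action, such as a Stiefel manifold. Then $P=E\times M\to B=P/K$ is a 2-acyclic atlas, and $\mathcal O_A$ consists of invariant forms along $E$.

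Let $\mathcal V\subset\operatorname{Der}\mathcal O_A$ be the derivations annihilating $\Omega(E/K)$. If $u$ denotes coordinates on $E/K$, the quotient is locally $\mathcal O_A$ tensored with the contractible complex spanned by $\partial_u,\partial_{du}$. So $\operatorname{Sym}(\mathcal V[-1])\to\mathcal T$ is a quasi-isomorphism, and it preserves brackets.

Sections of $\mathcal V$ are invariant combinations of vector fields on $M$ and of $\eta_a=-\iota_a$. Here $\iota_a$ contracts with a fundamental field of $E$. On invariant forms $[Q,\eta_a]=v_a$. Therefore
$$\Gamma\big(B,\operatorname{Sym}(\mathcal V[-1])\big)=\Omega\big(E;\,T_{\rm poly}(M)[\eta]\big)^K,$$
with differential $d_E+\partial$ and with $\eta$-degree locally bounded on $M$.

The DGLA in the statement is the subalgebra of constant 0-forms on $E$. Filter by polyvector degree on $M$, apply Lemma 2 to $E\times M\to M$, and average over $K$. This shows that the inclusion, after the shift, is bijective on $H^{\le1}$ and injective on $H^2$. Conclude as in A(3). ∎

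## 8. Proof of Theorem B

Let $X$ be the nerve of the embedding category of $G$ for a basis of coordinate balls. It is a Hausdorff étale simplicial manifold. Let $\mathcal J$ be its bundle of jets of functions.

By [1, §4 and Theorem 5.25], the controlling DGLA is quasi-isomorphic to the following DGLA $\mathfrak G$. An element is a compatible family of forms on the manifolds $\Delta^n\times X_{\lambda(n)}$, indexed by the simplices $\lambda:[n]\to\Delta$. The forms are polynomial along $\Delta^n$ and take values in the shifted normalised Hochschild cochains of $\mathcal J$. The differential is
$$\delta+\nabla^{\rm can}+[\overline B,\cdot].$$
Here $\nabla^{\rm can}$ includes the de Rham differential of $\Delta^n$, and $\overline B$ is a compatible closed $\mathcal J/\mathcal O$-valued 2-form representing the gerbe.

Define $\mathfrak P$ in the same way using polyvector fields of $\mathcal J$, with differential $\nabla^{\rm can}+[\overline B,\cdot]$. We must show that $\mathfrak P\simeq\mathfrak G$.

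Let $\mathfrak P'$ and $\mathfrak G'$ be the versions with smooth forms on $\Delta^n\times X_{\lambda(n)}$. Choose a connection $\nabla^p$ on each $TX_p$. The families of connections $\sum_it_i\,X(\lambda(in))^*\nabla^{\lambda(i)}$ are compatible with all simplicial maps. Their exponential maps compatibly identify $\mathcal J$ with $\widehat{\operatorname{Sym}}\,T^*X$.

In local frames, write $\nabla^{\rm can}=d+[\Theta,\cdot]$. By the Poincaré lemma, $\overline B$ locally has a closed $\mathcal J$-valued lift $b$. Two such lifts differ by a scalar form.

Apply (8) with $\gamma=\Theta+b$. As in Proposition 5, the result is an $L_\infty$-morphism independent of frames and lifts. It is natural, so it respects the simplicial compatibilities and defines $\mathfrak P'\to\mathfrak G'$.

Filter every term of
$$\mathfrak P\hookrightarrow\mathfrak P'\longrightarrow\mathfrak G'\hookleftarrow\mathfrak G$$
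by total form degree. These filtrations are finite in each degree. By HKR, the first pages are the complexes of compatible polyvector-valued forms, polynomial or smooth along the simplices, with differential $\nabla^{\rm can}$. For $\mathfrak G$ this uses the exactness of Thom–Sullivan totalisation in each form degree. For $\mathfrak G'$ it uses a $GL$-equivariant HKR contraction.

The middle arrow is the identity on first pages. The outer arrows are quasi-isomorphisms there by the simplicial de Rham theorem [19]: integration over simplices identifies both versions, up to chain homotopy, with the normalised cosimplicial complex. Hence all three arrows are quasi-isomorphisms. ∎
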